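\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Ht}{\operatorname{Ht}}
\newcommand{\Li}{\operatorname{Li}}

\newcounter{dummy}\numberwithin{dummy}{section}
\theoremstyle{plain}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{conjecture}[dummy]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}

\begin{document}

\title[Frobenius fields of a fixed elliptic curve]
{Frobenius fields of a fixed elliptic curve and the Lang--Trotter conjecture for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any elliptic curve over $\Q$ without complex multiplication. We show that for almost all $j$-invariants of height at most $T$, the corresponding curve has the same Frobenius field as $E$ at $\asymp\sqrt{x}/\log x$ primes up to $x$, simultaneously for all large $x\le T^{1/2}$. This is the order of magnitude predicted by Lang and Trotter. No average is taken over $E$, and the proof is unconditional.

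We also bound the number of curves with many coincidences. Using the recent zero-free half-plane for Dedekind zeta functions, we show that at most $x^{9/4+\varepsilon}Y^{-2}$ $j$-invariants of height up to $\exp(x^{\varepsilon/4})$ give $Y\ge x^{3/4+\varepsilon}$ coincidences.

With the same input, we prove the Lang--Trotter lower bound for $E$ on average over the Frobenius field. In particular, some field occurs at more than $x^{c}$ primes up to $x$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E$ over $\Q$, of conductor $N$ and without complex multiplication. The letter $p$ always denotes a prime not dividing $6N$. Implied constants may depend on $E$, and on the parameters $k,\varepsilon,\eta$ when these are present. Let $a_p$ be the trace of Frobenius of $E$ at $p$, and put
\[
 D_p=4p-a_p^2,\qquad F(E,p)=\Q(\sqrt{-D_p}).
\]
The field $F(E,p)$ is the \emph{Frobenius field} of $E$ at $p$. For a second elliptic curve $E'$ over $\Q$ and an imaginary quadratic field $F$, put
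\begin{align*}
 S(x,E,E')&=\#\{p\le x \mid E' \text{ has good reduction at } p,\ F(E',p)=F(E,p)\},\\
 S(x,E,F)&=\#\{p\le x\mid F(E,p)=F\}.
\end{align*}
Kulkarni, Patankar and Rajan \cite{KPR} proved that $S(x,E,F)=o(\pi(x))$, and that $S(x,E,E')=o(\pi(x))$ unless $E$ and $E'$ are isogenous over $\overline{\Q}$. Following Lang and Trotter \cite{LT}, they formulated a much stronger statement.

\begin{conjecture}\label{conj}
If $E'$ has no complex multiplication and is not isogenous to $E$ over $\overline{\Q}$, then $S(x,E,E')=O(\sqrt x/\log x)$, with a constant depending on both curves.
\end{conjecture}

Our first theorem shows that $\sqrt x/\log x$ is the true order of magnitude for \emph{every} $E$ and almost every $E'$, in a range of $x$ which grows with the height of $E'$. For $j=u/v$ in lowest terms, let $\Ht(j)=\max(|u|,|v|)$. Let $J(T)$ be the set of rational $j\ne0,1728$ with $\Ht(j)\le T$, so that $\#J(T)\asymp T^2$. For such $j$, let
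\[
 E_j:\quad y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728}.
\]
This curve has invariant $j$ and discriminant $j^2/(j-1728)^3$.

\begin{theorem}\label{almostall}
There are positive constants $c_1,c_2,y_0$, depending only on $E$, for which the following hold.
\begin{enumerate}
\item For $2\le x\le T^2$,
\[
 \frac1{\#J(T)}\sum_{j\in J(T)}S(x,E,E_j)\ll\frac{\sqrt x}{\log x}.
\]
\item Let $y_0\le y\le T^{1/2}$. With $O(T^2y^{-1/2}\log y)$ exceptions, every $j\in J(T)$ satisfies
\[
 c_1\frac{\sqrt x}{\log x}\le S(x,E,E_j)\le c_2\frac{\sqrt x}{\log x}
 \qquad\text{for all } x\in[y,T^{1/2}].
\]
\end{enumerate}
\end{theorem}

Two of our further results use the following statement.

\smallskip
\noindent{\bf (Z)} \emph{There is $\eta\in(0,\frac12]$ such that no Dedekind zeta function has a zero with real part greater than $1-\eta$.}
\smallskip

\noindent This is the result of the recent preprint \cite{CT}, with $\eta=1/6000$; see also \cite{FSW,Li}. The case of quadratic fields is contained in \cite{O}. As these are preprints, we name (Z) in each statement that depends on it.

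The next theorem needs no family. It applies to curves of height up to $\exp(x^{\varepsilon/4})$, and the number of exceptions is less than $x^{3/4+\varepsilon}$.

\begin{theorem}\label{largevalues}
Let $\varepsilon>0$, let $x$ be large and let $Y\ge x^{3/4+\varepsilon}$. Let $R(x,Y)$ be the number of $j\in\Q$ with $\log\Ht(j)\le x^{\varepsilon/4}$ such that $S(x,E,E')\ge Y$ for some $E'/\Q$ with $j(E')=j$. Then
\begin{enumerate}
\item $R(x,Y)\ll x^{3/4}$;
\item by {\rm (Z)} for quadratic fields, $R(x,Y)\ll x^{9/4+\varepsilon}Y^{-2}$.
\end{enumerate}
\end{theorem}

Integrating the second bound over $Y$ gives an estimate for arbitrary sets of curves.

\begin{corollary}
Let $E_1,\dots,E_r$ be elliptic curves over $\Q$ whose $j$-invariants are distinct and of height at most $\exp(x^{\varepsilon/4})$. By {\rm (Z)} for quadratic fields,
\[
 \frac1r\sum_{i=1}^rS(x,E,E_i)\ll x^{3/4+\varepsilon}+x^{9/8+\varepsilon}r^{-1/2}.
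\]
\end{corollary}

For comparison, the bound of Cojocaru, Hinz and Wang \cite{CHW} for a single pair under GRH is $O(x^{6/7}(\log x)^{-5/7})$.

Let $-d_F$ be the discriminant of $F$. The Lang--Trotter heuristic suggests that $S(x,E,F)$ typically has size $\sqrt{x/d_F}/\log x$. We prove the corresponding lower bound on average over $F$.

\begin{theorem}\label{fields}
By {\rm (Z)}, for large $x$ and $x^{1-\eta/10}\le Y\le x$ we have
\[
 \sum_{d_F\le Y}S(x,E,F)\gg\frac{\sqrt{xY}}{\log x}.
\]
In particular, for every large $x$ there is a field $F$ with
\[
 S(x,E,F)\gg\frac{\sqrt{x/d_F}}{\log x}\ge\frac{x^{\eta/20}}{\log x}.
\]
\end{theorem}

\begin{remark}
These results fall short of Conjecture \ref{conj}, which remains open for every individual pair. In Theorem \ref{almostall}, $x$ is bounded in terms of $T$. In Theorem \ref{fields}, the field $F$ depends on $x$.
\end{remark}

\subsection{Class numbers of Frobenius orders}
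When both curves vary, $a_p$ runs over the whole Hasse interval, and one has to average class numbers over all discriminants $t^2-4p$. When $E$ is fixed, there is only one discriminant for each $p$. We therefore need the following theorem, in which $H$ is the Hurwitz class number.

\begin{theorem}\label{classnumbers}
For every real $k>0$ and all large $x$,
\[
 \sum_{p\le x}H(D_p)^k\asymp x^{k/2}\,\pi(x).
\]
\end{theorem}

The pointwise bounds for $H(D_p)$ lose powers of $\log\log p$ even under GRH. Theorem \ref{classnumbers} has no such loss, and its proof does not use (Z).

\section{Proof of Theorem \ref{classnumbers}}

In this section we show that $H(D_p)/\sqrt{D_p}$ is governed by the splitting of very small primes, where the Chebotarev density theorem applies. Throughout, $x$ is large and $\ell$ denotes a prime.

\subsection{An effective Chebotarev density theorem}
Let $\rho_m$ be the Galois representation on $E[m]$, and let $\sigma_p$ be a Frobenius element. By Serre's open image theorem \cite{S2}, there is $\ell_0\ge3$ such that $\rho_m$ maps onto $G_m=GL_2(\Z/m\Z)$ whenever all prime factors of $m$ exceed $\ell_0$.

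\begin{prop}\label{cheb}
Let $m\le x$ be such an integer, and let $C\subset G_m$ be stable under conjugation. Write
\[
 \#\{p\le x\mid p\nmid m,\ \rho_m(\sigma_p)\in C\}=\frac{\#C}{\#G_m}\Li(x)+\mathcal R.
\]
\begin{enumerate}
\item If $m\le(\log x)^{1/20}$, then $\mathcal R\ll x\exp(-(\log x)^{1/3})$.
\item By {\rm (Z)}, $\mathcal R\ll m^4x^{1-\eta}(\log x)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The field $\Q(E[m])$ has degree $n\le m^4$. Its absolute discriminant $\Delta$ satisfies $\Delta^{1/n}\le nmN$, by \cite[Proposition 6]{S3}. For $\log x\ge10n(\log\Delta)^2$, the theorem of Lagarias and Odlyzko \cite{LO} gives
\[
 \mathcal R\ll x^\beta+nx\exp\bigl(-c\sqrt{(\log x)/n}\bigr),
\]
where $\beta$ is a possible exceptional zero. Stark \cite{St} proved that
\[
 1-\beta\gg\min(1/\log\Delta,\ \Delta^{-1/n}).
\]
In case (1), we have $n\le(\log x)^{1/5}$ and $1-\beta\gg(\log x)^{-1/4}$, and the claim follows. Part (2) is the usual form of the theorem for a zeta function with a zero-free half-plane; see \cite[Section 3]{DW}.
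\end{proof}

Put $z=(\log x)^{1/40}$, and for odd $\ell$ put $\psi_\ell(p)=\left(\frac{-D_p}{\ell}\right)$.

\begin{lemma}\label{means}
Let $\ell_0\le y\le z$, and let $c_\ell$ be real numbers with $|c_\ell|\le1/\ell$. Then
\[
 \sum_{p\le x}\Bigl(\sum_{y<\ell\le z}c_\ell\psi_\ell(p)\Bigr)^2\ll\frac{\pi(x)}y,
 \qquad
 \sum_{p\le x}\ \sum_{\substack{y<\ell\le z\\ \ell\mid D_p}}\frac1\ell\ll\frac{\pi(x)}y.
\]
\end{lemma}

\begin{proof}
The group $GL_2(\FF_\ell)$ has order $\ell(\ell-1)(\ell^2-1)$. The numbers of its elements for which $\mathrm{tr}^2-4\det$ is a non-zero square, a non-square, or zero are respectively
\[
 \tfrac12\ell(\ell+1)(\ell-1)(\ell-2),\qquad \tfrac12\ell^2(\ell-1)^2,\qquad \ell^2(\ell-1).
\]
So the Legendre symbol of $\mathrm{tr}^2-4\det$ has mean $-1/(\ell^2-1)$, and it vanishes on a proportion $\ell/(\ell^2-1)$ of the group. Let $\ell\ne\ell'$ lie in $(y,z]$. Proposition \ref{cheb}(1), with $m=\ell\ell'$ and with $m=\ell$, gives
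\[
 \sum_{p\le x}\psi_\ell(p)\psi_{\ell'}(p)\ll\frac{\pi(x)}{(\ell\ell')^2},
 \qquad
 \#\{p\le x\mid \ell\text{ divides }D_p\}\ll\frac{\pi(x)}\ell.
\]
Both claims follow on summing, since $\sum_{\ell>y}\ell^{-2}\ll1/y$.
\end{proof}

\subsection{A lemma on a single Frobenius field}

\begin{lemma}\label{onefield}
Uniformly for imaginary quadratic fields $F$, we have
\[
 S(x,E,F)\ll\frac{\pi(x)}{(\log x)^{1/80}}
 \qquad\text{and}\qquad
 S(x,E,F)\ll\frac{x(\log x)^2}{\sqrt{d_F}}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $F$. If $F(E,p)=F$ and $\ell\nmid 2D_p$, then $\chi(\ell)\psi_\ell(p)=1$. For such $p$,
\[
 \sum_{\sqrt z<\ell\le z}\frac{\chi(\ell)\psi_\ell(p)}\ell
 +\sum_{\substack{\sqrt z<\ell\le z\\ \ell\mid D_p}}\frac1\ell
 =\sum_{\sqrt z<\ell\le z}\frac1\ell\ge\frac12.
\]
One of the two sums on the left is thus at least $1/4$. Lemma \ref{means} with $y=\sqrt z$ gives the first bound.

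For the second, we may assume $d_F\le4x$. At most one supersingular $p$ is counted, because $F=\Q(\sqrt{-p})$ for such a prime. Suppose that $p\le x$ is ordinary and $F(E,p)=F$. The endomorphism ring of $E$ modulo $p$ has discriminant $-D$, with $D=d_Fg^2\le4x$. By Deuring's lifting theorem, $p$ divides the numerator of $P_D(j(E))$, where $P_D$ is the Hilbert class polynomial. This numerator is non-zero, as $E$ has no complex multiplication. The logarithm of its absolute value is $O(\sqrt D(\log D)^2)$; see \cite[Lemma 5]{FM} or \cite[Section 2]{Wa}. Summing over $g\le2\sqrt{x/d_F}$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{classnumbers}}
Let $D=df^2$, where $-d$ is a fundamental discriminant with character $\chi$. The class number formula for orders gives
\begin{equation}\label{cnf}
 H(D)=\frac{\sqrt D}{\pi}L(1,\chi)\,\kappa(D),\qquad
 \kappa(D)=\frac1f\sum_{g\mid f}g\prod_{\ell\mid g}\Bigl(1-\frac{\chi(\ell)}\ell\Bigr).
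\end{equation}
If $\ell^e$ exactly divides $f$, the corresponding factor of $\kappa(D)$ is
\[
 \ell^{-e}\Bigl(1+(\ell-\chi(\ell))\frac{\ell^e-1}{\ell-1}\Bigr).
\]
Hence
\begin{equation}\label{kappa}
 1\le\kappa(D)\le\prod_{\ell\mid f}\frac{\ell+1}{\ell-1}\ll(\log\log 3D)^2.
\end{equation}
Write $d_p$ and $\chi_p$ for the quantities attached to $D_p$, and put $\lambda_p=L(1,\chi_p)\kappa(D_p)$.

We use a consequence of the zero density estimates for Dirichlet $L$-functions \cite[Proposition 2.2]{GS}. For every $\delta>0$ there is $A\ge1$ such that, for large $Q$, all but $O(Q^\delta)$ primitive characters $\chi$ of conductor at most $Q$ satisfy
\begin{equation}\label{short}
 L(1,\chi)=\Bigl(1+O\Bigl(\frac1{\log\log Q}\Bigr)\Bigr)
 \prod_{\ell\le(\log Q)^A}\Bigl(1-\frac{\chi(\ell)}\ell\Bigr)^{-1}.
\end{equation}
Take $B=8k+16$ and $\delta=1/(200B)$. Let $Q_0$ be the least power of $2$ which is at least $(\log x)^B$. Let $Q(p)$ be the least power of $2$ which is at least $\max(d_p,Q_0)$. Call $p\le x$ \emph{exceptional} if $\chi_p$ is one of the exceptions to \eqref{short} for $Q=Q(p)$.

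\subsubsection{The exceptional primes}
The exceptional primes with $Q(p)=Q_0$ belong to $O((\log x)^{1/200})$ fields. By the first bound of Lemma \ref{onefield}, their number is $O(\pi(x)(\log x)^{-1/200})$. They satisfy $\lambda_p\ll(\log\log x)^3$, by \eqref{kappa} and the bound $L(1,\chi_p)\ll\log d_p$.

An exceptional prime with $Q(p)>Q_0$ has $d_p>Q(p)/2$. By the second bound of Lemma \ref{onefield}, the number of these primes is
\[
 \ll x(\log x)^2\sum_{Q=2^i>Q_0}Q^{\delta-1/2}\ll x(\log x)^{2-B/4}=x(\log x)^{-2k-2}.
\]
They satisfy $\lambda_p\ll(\log x)^2$. Altogether, there are $o(\pi(x))$ exceptional primes, and they contribute $o(\pi(x))$ to $\sum_{p\le x}\lambda_p^k$.

\subsubsection{The remaining primes}
Put $y_i=\exp(2^i)$. Let $I$ be the set of $i\ge1$ with $\ell_0\le y_i$ and $y_{i+1}\le z$. For $i\in I$, define
\[
 U_i(p)=\Bigl|\sum_{y_i<\ell\le y_{i+1}}\frac{\psi_\ell(p)}\ell\Bigr|
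 +4\sum_{\substack{y_i<\ell\le y_{i+1}\\ \ell\mid D_p}}\frac1\ell.
\]
By Mertens' theorem, $U_i(p)\le C$ for an absolute constant $C$. We claim that every non-exceptional $p\le x$ satisfies
\begin{equation}\label{blocks}
 |\log\lambda_p|\le\sum_{i\in I}U_i(p)+O(1).
\end{equation}
Indeed, \eqref{kappa} and \eqref{short} give
\[
 |\log\lambda_p|\le\Bigl|\sum_{\ell\le(\log Q(p))^A}\frac{\chi_p(\ell)}\ell\Bigr|
 +3\sum_{\ell\mid D_p}\frac1\ell+O(1).
\]
Apart from boundedly many small primes, the intervals $(y_i,y_{i+1}]$ with $i\in I$ cover all primes up to $\sqrt z$. We have $Q(p)\le8x$, and the primes in $(\sqrt z,(\log8x)^A]$ have bounded reciprocal sum. So do the prime factors of $D_p$ exceeding $\log x$, because there are $O(\log x)$ of them. The cut-off $(\log Q(p))^A$ splits at most one interval, which contributes $O(1)$. Finally, $\chi_p(\ell)=\psi_\ell(p)$ for odd $\ell\nmid D_p$, while $\psi_\ell(p)=0$ for $\ell\mid D_p$. This proves \eqref{blocks}.

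Let $n(p)$ be the largest $i\in I$ with $U_i(p)>2^{-i}$, or $0$ if there is none. By \eqref{blocks}, we have $|\log\lambda_p|\le Cn(p)+O(1)$. By Lemma \ref{means} and Markov's inequality, the number of $p\le x$ with $n(p)=i$ is $O(4^i\pi(x)/y_i)$. Therefore
\begin{equation}\label{expmoment}
 \sum_{\substack{p\le x\\ \text{not exceptional}}}e^{k|\log\lambda_p|}
 \ll\pi(x)\sum_{i\ge0}e^{Cki}\,4^i\exp(-2^i)\ll\pi(x).
\end{equation}

Combining the two cases, we get $\sum_{p\le x}\lambda_p^k\ll\pi(x)$. The upper bound follows from \eqref{cnf} and $D_p\le4x$.

By the Sato--Tate theorem \cite{BGHT}, there are at least $\pi(x)/4$ primes $p\in(x/2,x]$ with $D_p\ge p$. By \eqref{expmoment} and the count of exceptional primes, there is $c>0$ such that $\lambda_p\ge c$ for all but $\pi(x)/8$ primes $p\le x$. Thus $H(D_p)\gg\sqrt x$ for at least $\pi(x)/8$ primes, and the lower bound follows. \qed

\begin{remark}
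The first bound of Lemma \ref{onefield} is a simple form of the square sieve, which Cojocaru, Fouvry and Murty \cite{CFM} applied to Frobenius fields. The second is the class polynomial argument of Elkies and Murty \cite{El}, applied to Frobenius fields by Wang \cite{Wa}. It is worse than trivial for a fixed field. It is useful here because it improves as $d_F$ grows.
\end{remark}

\section{Proof of Theorem \ref{almostall}}

We begin by counting the curves over $\FF_p$ which have the same Frobenius field as $E$.

\subsection{Curves over a finite field}
Let $Z_p\subset\FF_p$ be the set of $j$-invariants of the elliptic curves over $\FF_p$ with Frobenius field $F(E,p)$. Put
\[
 M(x)=\sum_{p\le x}\frac{\#Z_p}p.
\]

\begin{prop}\label{size}
We have $\#Z_p\ll\sqrt p\,(\log p)^2$. For large $x$,
\[
 \sum_{p\le x}\#Z_p\asymp\frac{x^{3/2}}{\log x},\qquad M(x)\asymp\frac{\sqrt x}{\log x}.
\]
\end{prop}

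\begin{proof}
By Deuring's theorem \cite[Section 1]{Le}, the number of isomorphism classes over $\FF_p$ with trace $t$, each counted with weight $2/\#\mathrm{Aut}$, is $H(4p-t^2)$. Each $j\ne0,1728$ gives two classes of weight one, and these have the same Frobenius field. Hence
\[
 \#Z_p=\frac12\sum_tH(4p-t^2)+O(1),
\]
where $t$ runs over the traces of the integers of $F(E,p)$ of norm $p$. Such an integer is a unit multiple of a Frobenius eigenvalue of $E$. So there are at most six values of $t$, and the first claim follows from \eqref{cnf}.

If $d_p>4$, the only values are $t=\pm a_p$. If $d_p\le4$, then $\#Z_p\ll\sqrt p(\log\log p)^2$ by \eqref{cnf} and \eqref{kappa}. By Lemma \ref{onefield}, the primes with $d_p\le4$ contribute $o(x^{3/2}/\log x)$. The estimate for $\sum\#Z_p$ now follows from Theorem \ref{classnumbers} with $k=1$. The estimate for $M(x)$ follows by partial summation.
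\end{proof}

\subsection{Proof of Theorem \ref{almostall}}
For $(u,v)\in\Z^2$, let $n_x(u,v)$ be the number of $p\le x$ such that $p\nmid v$ and $u/v$ reduces to an element of $Z_p$. Define $n^*_x(u,v)$ in the same way, with $Z_p\setminus\{0,1728\}$ in place of $Z_p$. Let $j=u/v\in J(T)$ be in lowest terms. The curve $E_j$ has bad reduction at $p$ if $p\mid v$. It has good reduction if $p\nmid v$ and $j\not\equiv0,1728\pmod p$. Thus
\begin{equation}\label{sandwich}
 n^*_x(u,v)\le S(x,E,E_j)\le n_x(u,v).
\end{equation}

Given $r\in\FF_p$, the pairs with $u\equiv rv\pmod p$ form a lattice of index $p$ in $\Z^2$. If the points of this lattice in $[-T,T]^2$ lie on one line, they give at most one fraction $u/v$. Otherwise there are $O(T^2/p)$ of them. By Proposition \ref{size},
\[
 \sum_{j\in J(T)}S(x,E,E_j)\ll\sum_{p\le x}\#Z_p\Bigl(1+\frac{T^2}p\Bigr)
 \ll(x+T^2)\frac{\sqrt x}{\log x}.
\]
This proves (1).

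For (2), let $x$ be large with $x\le T^{1/2}$. Put $w(t)=(\sin(\pi t/2)/t)^2$. Then $w\ge0$, we have $w\ge1$ on $[-1,1]$, and $\widehat w$ is supported in $[-\frac12,\frac12]$. Suppose that $\varphi$ is a function on $(\Z/q\Z)^2$ with $q\le T$. Poisson summation gives
\begin{equation}\label{poisson}
 \sum_{(u,v)\in\Z^2}w(u/T)w(v/T)\varphi(u,v)=\widehat w(0)^2\,T^2\cdot(\text{mean value of }\varphi).
\end{equation}
Let $\varphi_p$ be the indicator function of $\{(u,v)\in\FF_p^2\mid v\ne0,\ u/v\in Z_p\}$. Its mean is $\mu_p=(p-1)\#Z_p/p^2$. For $p\ne p'$, the function $(\varphi_p-\mu_p)(\varphi_{p'}-\mu_{p'})$ has period $pp'\le T$ and mean zero. The function $(\varphi_p-\mu_p)^2$ has mean at most $\mu_p$. So \eqref{poisson} yields
\[
 \sum_{|u|,|v|\le T}\Bigl(n_x(u,v)-\sum_{p\le x}\mu_p\Bigr)^2\ll T^2M(x).
\]
Here $\sum_{p\le x}\mu_p=M(x)+O(1)$, by Proposition \ref{size}. The same argument applies to $n_x^*$, whose mean is $M(x)+O(\log\log x)$. With \eqref{sandwich}, we obtain
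\begin{equation}\label{variance}
 \sum_{j\in J(T)}\bigl(S(x,E,E_j)-M(x)\bigr)^2\ll T^2M(x).
\end{equation}
Consequently $\frac12M(x)\le S(x,E,E_j)\le\frac32M(x)$ for all but $O(T^2x^{-1/2}\log x)$ values of $j$.

Apply this at $x=T^{1/2}$ and at each $x=2^iy\le T^{1/2}$ with $i\ge0$. The exceptional sets have total size $O(T^2y^{-1/2}\log y)$. Since $S(x,E,E_j)$ is non-decreasing in $x$, the bounds extend to all $x\in[y,T^{1/2}]$ after a change of constants. \qed

\begin{remark}
Averages of Lang--Trotter type originate with Fouvry and Murty \cite{FM}. For pairs with prescribed traces, averaged over both curves, see \cite{FM2,ADJ}.

For an individual pair, upper bounds were given by Baier and Patankar \cite{BP} and in \cite{CHW}. The unconditional bound in \cite{CHW} is $O(x(\log\log x)^{1/9}(\log x)^{-19/18})$, and inserting (Z) in those arguments gives a small power saving. In the other direction, Charles \cite{Ch} proved that $S(x,E,E')$ is unbounded. David, Fu and Wang \cite{DFW} proved the lower bound $(\log\log x)^{1/2-\varepsilon}$.
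\end{remark}

\begin{remark}
By \eqref{variance}, $S(x,E,E_j)$ is asymptotic to $M(x)$ for almost all $j$. We do not prove that $M(x)\log x/\sqrt x$ has a limit. Our approach to this would need the Sato--Tate law for $E$ within each Chebotarev class of its division fields.
\end{remark}

\section{Proof of Theorem \ref{largevalues}}

We construct a polynomial of degree $O(x^{3/4})$ which vanishes at every $j$ counted by $R(x,Y)$. We then show that it also vanishes at many $j$-invariants isogenous to $j$.

\subsection{An auxiliary polynomial}

\begin{lemma}\label{aux}
There are an integer $d\ll x^{3/4}$ and a non-constant $P\in\Z[t]$ with the following properties. The degree of $P$ is less than $d$, its coefficients are less than $2^d$ in absolute value, and $P$ modulo $p$ vanishes on $Z_p$ for every $p\le x$.
\end{lemma}

\begin{proof}
By Proposition \ref{size}, we have $\sum_{p\le x}\#Z_p\log p\ll x^{3/2}$. Choose $d\ll x^{3/4}$ with $2^{d^2}>\prod_{p\le x}p^{\#Z_p}$. There are $2^{d^2}$ polynomials of degree less than $d$ with coefficients in $\{0,\dots,2^d-1\}$. Two of them take the same values on every $Z_p$, and we let $P$ be their difference. Each $Z_p$ is non-empty and $\prod_{p\le x}p>2^d$, so $P$ is not constant.
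\end{proof}

\subsection{Image of Galois}
Let $\Phi_\ell(s,t)\in\Z[s,t]$ be the modular polynomial of prime level $\ell$. It has degree $\ell+1$ in each variable. Its coefficients are bounded by $\exp(O(\ell\log\ell))$, by \cite{Co}.

\begin{lemma}\label{irred}
Let $\ell>1.4\cdot10^7$. As $j$ runs over the rational $j$-invariants without complex multiplication, the polynomials $\Phi_\ell(j,t)$ are irreducible over $\Q$ and pairwise distinct.
\end{lemma}

\begin{proof}
Le Fourn and Lemos \cite{LL} proved that for such $\ell$, the image of Galois on $E_j[\ell]$ is either $GL_2(\FF_\ell)$ or the full normaliser of a non-split Cartan subgroup. In both cases it permutes the subgroups $C$ of order $\ell$ transitively. The roots $j(E_j/C)$ of $\Phi_\ell(j,t)$ are distinct, since $\mathrm{End}(E_j)=\Z$. This proves irreducibility.

Suppose that $j\ne j'$ give the same polynomial. A common root yields an isogeny $E_j\to E_{j'}$ of degree $\ell^2$ over $\overline\Q$. It is cyclic because $j\ne j'$, so it generates $\mathrm{Hom}_{\overline\Q}(E_j,E_{j'})\simeq\Z$. Its kernel is therefore Galois stable, and so is the subgroup of order $\ell$ in the kernel. This contradicts transitivity.
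\end{proof}

\subsection{Proof of Theorem \ref{largevalues}}
We may assume that $Y\le x$. Put $h=x^{\varepsilon/4}$. Let $j=u/v$, in lowest terms, be counted by $R(x,Y)$, with corresponding curve $E'$. Let $\mathcal S$ be the set of primes counted by $S(x,E,E')$. No prime of $\mathcal S$ divides $v$.

The integer $v^dP(u/v)$ is divisible by every $p\in\mathcal S$, and its absolute value is at most $\exp(O(dh))$. Since $\#\mathcal S\ge x^{3/4+\varepsilon}$, it is zero. Thus $j$ is a root of $P$, which proves (1).

For (2), discard the thirteen rational $j$-invariants with complex multiplication. Put
\[
 L=Yx^{-3/4-\varepsilon/3},\qquad\text{so that}\qquad x^{2\varepsilon/3}\le L\le x^{1/4}.
\]
Let $\mathcal L$ be the set of primes in $(L,2L]$. By (Z) for quadratic fields and the explicit formula,
\[
 \sum_{\ell\in\mathcal L}\chi_p(\ell)\ll L^{1-\eta}(\log x)^2
\]
uniformly for $p\le x$. So for each $p$, at least a third of the primes $\ell\in\mathcal L$ satisfy $\chi_p(\ell)=1$ and $\ell\ne p$. Let $\mathcal S_\ell$ be the set of $p\in\mathcal S$ satisfying these two conditions. Then
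\[
 \sum_{\ell\in\mathcal L}\#\mathcal S_\ell\ge\tfrac13\,\#\mathcal S\,\#\mathcal L.
\]
It follows that $\#\mathcal S_\ell\ge\#\mathcal S/6\ge Y/6$ for at least $\#\mathcal L/6$ primes $\ell$.

Fix such an $\ell$, and consider the integer
\[
 \mathcal N=\mathrm{Res}_t\bigl(v^{\ell+1}\Phi_\ell(u/v,t),\,P(t)\bigr).
\]
Let $p\in\mathcal S_\ell$. As $\ell$ splits in $F(E',p)=F(E,p)$, the Frobenius at $p$ has an eigenvalue in $\FF_\ell$ on $E'[\ell]$. The reduction of $E'$ therefore has a subgroup of order $\ell$ defined over $\FF_p$. The quotient by this subgroup has the same Frobenius field, so its $j$-invariant lies in $Z_p$. That invariant is a common root of $\Phi_\ell(j,t)$ and $P(t)$ modulo $p$. Hence $p\mid\mathcal N$.

On the other hand, Hadamard's inequality gives
\[
 |\mathcal N|\le\exp\bigl(O(Ld(h+\log x))\bigr)\le\exp\bigl(O(Yx^{-\varepsilon/12})\bigr).
\]
Since $\mathcal N$ is divisible by at least $Y/6$ primes, it vanishes. By Lemma \ref{irred}, $\Phi_\ell(j,t)$ divides $P(t)$ in $\Q[t]$.

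Each remaining $j$ thus supplies at least $\#\mathcal L/6$ monic irreducible factors of $P$, each of degree greater than $L$. Factors with different $\ell$ have different degrees. Factors with the same $\ell$ and different $j$ are distinct by Lemma \ref{irred}. Comparing degrees, we find
\[
 R(x,Y)\le13+\frac{6d}{L\,\#\mathcal L}\ll1+\frac{x^{3/4}\log x}{L^2}\ll\frac{x^{9/4+\varepsilon}}{Y^2}.
\]
This proves the theorem. \qed

\begin{remark}
Part (1) is in the spirit of Gallagher's larger sieve \cite{Ga}. The use of a small integer polynomial for sets which occupy few residue classes also appears in the work of Walsh \cite{Wl}. The gain in (2) comes from the fact that a single $\ell$-isogeny over $\FF_p$ makes the whole resultant divisible by $p$, while a vanishing resultant gives $\ell+1$ roots. Even for $Y$ near $x$, the bound in (2) is about $x^{1/4}$. The argument therefore cannot isolate an individual curve.
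\end{remark}

\section{Proof of Theorem \ref{fields}}

The idea is that many discriminants $D_p$ have a large square factor, and their Frobenius fields must then lie in a small set.

Let $V=\max(V_0,2\sqrt{x/Y})$, where $V_0$ is a large constant depending on $E$. Thus $V\ll x^{\eta/20}$. Let $\mathcal F$ be the set of squarefree integers in $(V,2V]$ all of whose prime factors exceed $\ell_0$. Then $\#\mathcal F\asymp V$.

For a squarefree $f$ whose prime factors exceed $\ell_0$, let $C_f$ be the set of $g\in GL_2(\Z/f^2\Z)$ which satisfy $\mathrm{tr}(g)^2=4\det(g)$ and are not scalar modulo any prime dividing $f$. We claim that $C_f$ has density exactly $f^{-2}$. It suffices to treat a prime $f=\ell$. In $GL_2(\FF_\ell)$, the non-scalar elements with a repeated eigenvalue number $(\ell-1)(\ell^2-1)$, which is a proportion $1/\ell$. In terms of the matrix entries,
\[
 \mathrm{tr}(g)^2-4\det(g)=(g_{11}-g_{22})^2+4g_{12}g_{21}.
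\]
This polynomial has non-zero gradient at every non-scalar matrix. So a proportion $1/\ell$ of the lifts of each such element lies in $C_\ell$, and the claim follows.

Let $r(p)$ be the number of $f\in\mathcal F$ with $p\nmid f$ and $\rho_{f^2}(\sigma_p)\in C_f$. The conditions for $f$ and $f'$ together are equivalent to the condition for their least common multiple $[f,f']\le4V^2$. Proposition \ref{cheb}(2) gives
\begin{align*}
 \sum_{p\le x}r(p)&=\Li(x)\sum_{f\in\mathcal F}\frac1{f^2}+O\bigl(V^{9}x^{1-\eta}(\log x)^2\bigr),\\
 \sum_{p\le x}r(p)^2&=\Li(x)\sum_{f,f'\in\mathcal F}\frac1{[f,f']^2}+O\bigl(V^{18}x^{1-\eta}(\log x)^2\bigr).
\end{align*}
Both error terms are $o(\pi(x)/V)$. The first sum over $\mathcal F$ is $\gg1/V$. Grouping the terms of the second by $e=\gcd(f,f')$, we see that it is at most
\[
 \frac1{V^4}\sum_{e\le2V}e^2\Bigl(\frac{2V}e\Bigr)^2\ll\frac1V.
\]
By the Cauchy--Schwarz inequality, the number of $p\le x$ with $r(p)>0$ is
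\[
 \gg\frac{\pi(x)}V\gg\frac{\sqrt{xY}}{\log x}.
\]
For such a prime, $f^2\mid D_p$ for some odd squarefree $f>V$. The odd part of $d_p$ is squarefree, so $d_p\le D_p/f^2\le4x/V^2\le Y$. This proves the first assertion.

For the second, take $Y=x^{1-\eta/10}$ and compare the first assertion with
\[
 \sum_{d_F\le Y}\frac{\sqrt{x/d_F}}{\log x}\le\frac{2\sqrt{xY}}{\log x}.
\]
Some $F$ with $d_F\le Y$ must satisfy $S(x,E,F)\gg\sqrt{x/d_F}/\log x$, and for this field $\sqrt{x/d_F}\ge x^{\eta/20}$. \qed

\begin{remark}
For a field $F$ fixed in advance, Charles \cite{Ch} and Wang \cite{Wa} obtain alternatives between primes with Frobenius field $F$ and supersingular primes. Theorem \ref{fields} gives no information about a prescribed field. It shows that, for every $E$, the multiplicities of the Frobenius fields are unbounded and reach a power of $x$.
\end{remark}

\end{document}
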